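\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Spec}{{\rm Sp}_\chi}
\newcommand{\Ob}{{\rm Ob}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\cat}{{}^\frown}
\newcommand{\pf}{\par\noindent\emph{Proof}.\newline}
\newcommand{\qedref}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

\title{Prescribing the character spectrum of a singular cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from a supercompact cardinal $\lambda$, we make $\lambda$ a strong limit of countable cofinality so that the regular members of $\Spec(\lambda)$ are exactly those of a given set, which is subject only to conditions at its endpoints and accumulation points. In particular, the spectrum need not be convex, and $\lambda^+<\mathfrak{u}_\lambda<2^\lambda$ is consistent.
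\end{abstract}

\maketitle

\section{Introduction}

This paper is about the possible shapes of the character spectrum of a strong limit singular cardinal. We deal with uniform ultrafilters over $\lambda$, namely those which contain no set of size less than $\lambda$. Let us fix the terminology first.

\begin{definition}
\label{defch} Bases and characters. \newline
Let $U$ be a uniform ultrafilter over an infinite cardinal $\lambda$.
\begin{enumerate}
\item[$(\aleph)$] A family $\mathcal{B}\subseteq U$ is a \emph{base} if for each $A\in U$ some $B\in\mathcal{B}$ satisfies $|B\setminus A|<\lambda$. It is a \emph{strict base} if one can always get $B\subseteq A$.
\item[$(\beth)$] $\Ch(U)$ is the least size of a base, and $\Ch_0(U)$ is the least size of a strict base.
\item[$(\gimel)$] $\Spec(\lambda)=\{\Ch(U):U\text{ is a uniform ultrafilter over }\lambda\}$.
\item[$(\daleth)$] $\mathfrak{u}_\lambda=\min\Spec(\lambda)$.
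\end{enumerate}
\end{definition}

One always has $\lambda<\Ch(U)\leq\Ch_0(U)\leq2^\lambda$, see \cite[Claim 1.2]{GS}. Garti and Shelah \cite{GS} forced $\mathfrak{u}_\lambda=\lambda^+<2^\lambda$ at a strong limit singular cardinal. The main theorem of Garti, Magidor and Shelah \cite{GMS} puts a given set of regular cardinals \emph{inside} $\Spec(\lambda)$, where $\cf(\lambda)=\omega$. It consumes one measurable cardinal above $\lambda$ for each member of the set, and it collapses cardinals. Results of this kind were later obtained at $\aleph_\omega$ by Garti, Gitik and Shelah \cite{GGS}, and at uncountable cofinalities by Cummings and Morgan \cite{CM}. Gitik \cite{Gsing} produced a singular character below $2^\lambda$.

None of these theorems keeps a cardinal \emph{outside} the spectrum. Whether $\Spec(\lambda)$ can fail to be convex was asked in \cite[Question 1.6]{GS}, and again at the end of \cite{GMS}. For $\lambda=\aleph_0$ the answer is positive, by Shelah \cite{Sh1,Sh2}. At singular cardinals, Gitik obtained lower bounds for the restricted class of strongly uniform ultrafilters (see \cite{Gmore}, and the account of his work in \cite{Wu}). Wu \cite{Wu} has recently shown that in a model of Gitik every uniform ultrafilter over the strong limit $\aleph_\omega$ has character $2^{\aleph_\omega}=\aleph_{\omega+2}$. This is the closest result that we know of. It omits $\lambda^+$, but the spectrum there is a single point.

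We shall control both directions at once. Let $\lambda$ be supercompact, and let $\Theta$ be a set of successor cardinals above $\lambda$. Assume that $\Theta$ has a last element, and that $\delta^+\in\Theta$ whenever $\delta$ is a singular limit of members of $\Theta$. We make $\lambda$ a strong limit of cofinality $\omega$ so that
$$
\Spec(\lambda)\cap{\rm Reg}=\Theta,
$$
and if $\Theta$ is countable then $\Spec(\lambda)=\Theta$. No large cardinal above $\lambda$ is needed, and after the usual preparation of the ground model no cardinal is collapsed. The choice $\Theta=\{\lambda^+,\lambda^{+3}\}$ settles the convexity problem.

The full statement, Theorem \ref{mt}, also allows $\Theta$ to have isolated members which are inaccessible, or singular of large cofinality. Two limitations should be mentioned. We do not treat sets in which an inaccessible member, other than the last one, is a limit of smaller members. And we do not decide whether the singular accumulation points of $\Theta$ of uncountable cofinality are characters.

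Here is the idea. We first code $\Theta$ into the continuum function above $\lambda$, by Easton's forcing. An extender-based Prikry forcing then copies this pattern into each interval $[\lambda_n,\lambda_{n+1})$ of the Prikry sequence. As in \cite{GS}, characters are realized by sums of ultrafilters. However, the summands are not normal measures. They are copies of a sufficiently complete ultrafilter over an arbitrary cardinal $\sigma>\lambda$, and the character of the sum is $2^\sigma$. This is why the measurable cardinals of \cite{GMS} are not needed.

The real task is to show that nothing else appears. An arbitrary ultrafilter $U$ need not resemble a sum, and a lower bound alone cannot produce a gap. We must prove that if $\Ch(U)$ lies below some member of $\Theta$ then it drops to an earlier one. To this end we arrange the points of $\lambda$ in $\omega$ levels. The Cohen sets added above $\lambda$ force $U$ to concentrate on a small part of each level. Given $A\in U$, we glue the points of this part into fewer cells, without mixing $A$ with its complement, and move the cells one level down. We repeat this transfinitely. The process halts, since otherwise $U$ would be regular and its character would be $2^\lambda$. At the end, $A$ is decided by a partition into fewer than $\lambda$ cells. The decisive point is that the whole process can be directed by a sequence from the ground model. There are few such sequences, and counting them bounds $\Ch(U)$.

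Deriving regularity from an endless descent is an idea of Kanamori \cite{Ka}, used at singular cardinals by Donder \cite{Do}. Wu \cite{Wu} combined it with a lower bound for the character of regular ultrafilters. Claim \ref{regular} below is Wu's bound, and Claim \ref{lower} is close to the argument of that paper. The new ingredients are the coding of $\Theta$, the gluing, and the upper bound of Theorem \ref{upper}.

As for notation, $p\leq q$ means that the condition $q$ is the stronger one. \emph{Almost all} $n$ means all but finitely many. An \emph{accumulation point} of $\Theta$ is an ordinal $\delta>0$ with $\delta=\sup(\Theta\cap\delta)$. The letters $\rho,\sigma,\theta,\eta$ stand for infinite cardinals. We write $\ell(t)$ for the length of a sequence $t$. For Easton's forcing we refer to \cite[Chapter 15]{Je}.

\section{The exact spectrum}

Throughout this section, $V_0$ is a model in which GCH holds at and above $\lambda$, and $\lambda$ is supercompact and remains so after any $\lambda$-directed-closed forcing. By Laver \cite{La}, such a model can be obtained from GCH and a supercompact cardinal $\lambda$ by a forcing of size $\lambda$. The sets that we shall realize are the following.

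\begin{definition}
\label{defadm} Admissible sets. \newline
A set of cardinals $\Theta$ is \emph{admissible} if:
\begin{enumerate}
\item[$(\aleph)$] It has a first element $\theta_*>\lambda$ and a last element $\mu>\lambda^+$, and both are regular.
\item[$(\beth)$] $\cf(\theta)>\sup(\Theta\cap\theta)$ for every $\theta\in\Theta\cap\mu$.
\item[$(\gimel)$] $\delta^+\in\Theta$ for every singular accumulation point $\delta$ of $\Theta$.
\end{enumerate}
\end{definition}

The requirement $\mu>\lambda^+$ excludes only $\Theta=\{\lambda^+\}$, which is realized by ordinary Prikry forcing. Clause $(\beth)$ is automatic when $\theta$ is a successor cardinal.

Fix an admissible $\Theta$. For every cardinal $\sigma\in[\lambda,\mu)$ let
$$
F(\sigma)=\min\{\theta\in\Theta:\cf(\theta)>\sigma\}.
$$
Then $F$ is nondecreasing, $\cf(F(\sigma))>\sigma$ and $F(\lambda)=\theta_*$. By $(\beth)$, each $\theta\in\Theta\cap\mu$ is the value of $F$ at $\max\{\lambda,\sup(\Theta\cap\theta)\}$. Every cardinal $\sigma\in(\lambda,\mu)$ falls under one of two cases:
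\begin{enumerate}
\item[(I)] $F$ has a largest value on $[\lambda,\sigma)$. If $\sigma$ is singular then this value is $F(\sigma)$.
\item[(II)] $F(\rho)<\sigma$ for all $\rho\in[\lambda,\sigma)$, so $\sigma$ is an accumulation point of $\Theta$. If $\sigma$ is singular then $F(\sigma)=\sigma^+$.
\end{enumerate}
Indeed, a largest value has cofinality at least $\sigma$, hence above $\sigma$ if $\sigma$ is singular. If there is no largest value, then given $\rho$ choose $\rho'<\rho''<\sigma$ with $F(\rho)<F(\rho')<F(\rho'')$. We get $F(\rho)<\cf(F(\rho'))\leq\rho''<\sigma$. The last part of (II) follows from $(\gimel)$.

Let $\mathbb{E}$ be the Easton product of the forcings ${\rm Add}(\rho,F(\rho))$ over the regular $\rho\in(\lambda,\mu)$. Let $V$ be an extension of $V_0$ by $\mathbb{E}$.

\begin{claim}
\label{prep} Coding $\Theta$ into the continuum function. \newline
$V$ and $V_0$ have the same cofinalities, and the following hold in $V$:
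\begin{enumerate}
\item[$(a)$] $\lambda$ is supercompact, $2^\lambda=\lambda^+$, and $\theta^\lambda=\theta$ for every $\theta\in\Theta$.
\item[$(b)$] $2^\sigma=F(\sigma)$ for every $\sigma\in(\lambda,\mu)$. Hence $\mu^{<\mu}=\mu$.
\item[$(c)$] Let $\sigma\in(\lambda,\mu)$, and let $\mathcal{A}$ be a family of fewer than $F(\sigma)$ sets, each of size at least $\sigma$. Then there is $c\subseteq\bigcup\mathcal{A}$ of size less than $\mu$ such that $|A\cap c|\geq\lambda$ and $|A\setminus c|\geq\lambda$ for every $A\in\mathcal{A}$.
\end{enumerate}
\end{claim}

\pf
By Easton's theorem, cofinalities are preserved and $2^\rho=F(\rho)$ for regular $\rho\in(\lambda,\mu)$. Part $(a)$ follows from the assumptions on $V_0$, as $\mathbb{E}$ is $\lambda^+$-directed-closed.

Let $\sigma\in(\lambda,\mu)$ be singular. In case (I), $2^\sigma=(2^{<\sigma})^{\cf(\sigma)}=F(\sigma)$. In case (II), $\sigma$ is a strong limit, so $2^\sigma=\sigma^{\cf(\sigma)}$. Fix a regular $\rho<\sigma$ above $\lambda$ and $\cf(\sigma)$. All functions from $\cf(\sigma)$ into $\sigma$ lie in the extension by the lower part $\mathbb{E}^{\leq\rho}$, whose size is less than $\sigma$. So there are at most $(2^\sigma)^{V_0}=\sigma^+$ of them. This proves $(b)$.

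For $(c)$, if $|\mathcal{A}|\leq\sigma$ then choose by recursion pairwise distinct points $x_{A,i},y_{A,i}\in A$ for $A\in\mathcal{A}$ and $i<\lambda$, and let $c$ consist of the points $x_{A,i}$.

Suppose that $\sigma<\tau=|\mathcal{A}|<F(\sigma)$. Then $F(\sigma)\neq\sigma^+$, so there is a regular $\rho\in(\lambda,\sigma]$ with $F(\rho)=F(\sigma)$. Shrinking the sets and renaming their elements, we may assume that they are subsets of $\tau$ of size $\rho$. Write $V=V_0[G'][g]$, where $g$ is generic for ${\rm Add}(\rho,F(\rho))^{V_0}$ and $G'$ is generic for the other factors. By Easton's lemma, $\mathbb{E}^{\leq\rho}$ is $\rho^+$-cc after forcing with $\mathbb{E}^{>\rho}$. So the forcing which adds $g$ is $\rho^+$-cc in $V_0[G']$, and $\mathcal{A}$ has a name over this model which mentions at most $\tau$ coordinates of $g$.

Divide the coordinates, in $V_0$, into $F(\rho)$ blocks of size $\tau$. Some block is not mentioned. It yields a function from $\tau$ into $2$ which is generic, over a model containing $\mathcal{A}$, for the partial functions of size less than $\rho$ from $V_0$. By density, this function takes both values on every subset of $\tau$ of size $\rho$ from that model. Each $A\in\mathcal{A}$ is a disjoint union of $\rho$ such sets, so the preimage of $1$ is as required.
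\qedref{prep}

From now on $V$ is the ground model. Fix an elementary $\jmath:V\rightarrow M$ with critical point $\lambda$ such that $\jmath(\lambda)>\mu$ and ${}^\mu M\subseteq M$. Let $N=\jmath(V_\lambda)$. This set is closed under $\mu$-sequences, so it computes cardinalities up to $\mu$ correctly.

The coordinates of our forcing will come from a submodel of $N$. Its height has cofinality $\theta_*$, and this will determine $\mathfrak{u}_\lambda$.

\begin{claim}
\label{hull} The set of coordinates. \newline
There is $H\prec N$ of size $\mu$, with $\mu+1\subseteq H$, such that:
\begin{enumerate}
\item[$(a)$] $H$ is closed under $\jmath(\varphi)$ for every $k<\omega$ and $\varphi:(V_\lambda)^k\rightarrow V_\lambda$.
\item[$(b)$] $H\cap\Ord$ has a cofinal subset $K$ of order type $\theta_*$.
\item[$(c)$] If $b\in H$ and $|b|\leq\mu$ then $b\subseteq H$.
\item[$(d)$] Let $y\subseteq H$ and $|y|<\mu$. If $|y|\leq\lambda$, or if $y\subseteq b$ for some $b\in H$, then $y\in H$.
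\end{enumerate}
\end{claim}

\pf
There are $\lambda^+$ functions $\varphi$ as in $(a)$. They include Skolem functions for $V_\lambda$, so any set closed under all the $\jmath(\varphi)$ is elementary in $N$. Choose an increasing continuous chain $\langle X_i:i\leq\mu\rangle$ of such sets, each of size $\mu$, with $\mu+1\subseteq X_0$ and $X_i\in X_{i+1}$. Define
$$
K=\{\sup(X_i\cap\Ord):i<\theta_*\},\quad\alpha=\sup K,\quad H=\{a\in X_\mu:{\rm rank}(a)<\alpha\}.
$$
Part $(b)$ is clear. Given $\varphi$, let $\psi(\gamma)<\lambda$ be a bound on the ranks of the values of $\varphi$ on $(V_\gamma)^k$. If $\bar a\in H^k$ then its entries have rank below some $\beta\in K$. The rank of $\jmath(\varphi)(\bar a)$ is then at most $\jmath(\psi)(\beta)$, which lies in $X_{\theta_*}$ and hence below $\alpha$. This gives $(a)$, so $H\prec N$, and $(c)$ follows.

In $(d)$, either assumption implies that ${\rm rank}(y)<\alpha$. Choose $i<\mu$ with $y\subseteq X_i$. The set $[X_i]^{\leq|y|}$ belongs to $X_\mu$ and has size at most $\mu$, so it is included in $X_\mu$. Thus $y\in H$.
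\qedref{hull}

We turn to the extender-based Prikry forcing of Gitik and Magidor \cite{GM}, in the style of Merimovich \cite{Me}. Our version has arbitrary members of $H$ as coordinates, and all its generic sequences are indexed in the same way. Claim \ref{basic} and Theorem \ref{seq} adapt the known analysis of this forcing. We give the proofs because of these changes, and because GCH fails in $V$.

A \emph{support} is a set $d\subseteq H$ with $\lambda\in d$ and $|d|\leq\lambda$. Let $\Ob(d)$ be the set of partial functions $\nu$ from $d$ into $V_\lambda$ such that $|\nu|<\lambda$, $\lambda\in\dom(\nu)$ and $\nu(\lambda)$ is an ordinal. Notice that $|\Ob(d)|=\lambda$. Put
$$
m_d=\{(\jmath(a),a):a\in d\},\qquad E_d=\{X\subseteq\Ob(d):m_d\in\jmath(X)\}.
$$
Then $E_d$ is a $\lambda$-complete ultrafilter. If $d\subseteq e$ are supports then $\nu\mapsto\nu\restriction d$ projects $E_e$ onto $E_d$.

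A \emph{$d$-tree} is a nonempty $T\subseteq\Ob(d)^{<\omega}$, closed under initial segments, such that $\{\nu:t\cat\nu\in T\}\in E_d$ for all $t\in T$. We write $T_t=\{u:t\cat u\in T\}$, and $t|d$ for the result of restricting each entry of $t$ to $d$. For $e\supseteq d$, the \emph{pullback} $\{t\in\Ob(e)^{<\omega}:t|d\in T\}$ is an $e$-tree.

\begin{definition}
\label{defp} The forcing $\mathbb{P}$.
\begin{enumerate}
\item[$(\aleph)$] A condition is a triple $p=(n,f,T)=(n^p,f^p,T^p)$, where $n<\omega$, $f$ is a function from a support $d=d^p$ into ${}^\omega V_\lambda$, and $T$ is a $d$-tree.
\item[$(\beth)$] For $t=\langle\nu_0,\ldots,\nu_{k-1}\rangle$, let $f*t$ result from $f$ by changing $f(a)(n+i)$ to $\nu_i(a)$ whenever $i<k$ and $a\in\dom(\nu_i)$. If $t\in T$ then $p\cat t=(n+k,f*t,T_t)$.
\item[$(\gimel)$] $p\leq^*q$ ($q$ is a \emph{pure} extension of $p$) iff $n^p=n^q$, $f^p\subseteq f^q$, and $t|d^p\in T^p$ for all $t\in T^q$.
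\item[$(\daleth)$] $p\leq q$ iff $p\cat t\leq^*q$ for some $t\in T^p$.
\end{enumerate}
\end{definition}

If $p\leq^*q$ and $u\in T^q$ then $p\cat(u|d^p)\leq^*q\cat u$, so $\leq$ is transitive. Two conditions with the same $n$ and compatible functions have a common pure extension: take the union of the functions and intersect the pullbacks of the trees.

We shall also \emph{amalgamate} trees. Suppose that $X\in E_d$, and that $(n+1,f*\langle\nu\rangle,S_\nu)$ forces a statement $\phi$ for every $\nu\in X$. Let $S$ be the tree with first level $X$ and $S_{\langle\nu\rangle}=S_\nu$. Then $(n,f,S)$ forces $\phi$, since each of its extensions is compatible with one of the given conditions.

\begin{claim}
\label{basic} Basic properties of $\mathbb{P}$.
\begin{enumerate}
\item[$(a)$] $\mathbb{P}$ has size $\mu$ and is $\lambda^{++}$-cc. Every $\leq^*$-increasing sequence of length less than $\lambda$ has a $\leq^*$-upper bound.
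\item[$(b)$] Let $p\in\mathbb{P}$, and let $\mathcal{O}$ be a family of at most $\lambda$ upward closed subsets of $\mathbb{P}$. There is $q=(n,f,T)\geq^*p$ such that for all $t\in T$ and $O\in\mathcal{O}$, if $q\cat t$ has a pure extension in $O$ then it has one of the form $(n+\ell(t),f*t,S)$.
\item[$(c)$] Every statement is decided by a pure extension of any given condition.
\item[$(d)$] Given $p$ and at most $\lambda$ names for elements of $V$, there are $q\geq^*p$ and a set $z\in V$ of size at most $\lambda$ such that $q$ forces their values into $z$.
\end{enumerate}
Consequently, $\mathbb{P}$ does not change $V_\lambda$, collapses no cardinal, and preserves the regularity of cardinals above $\lambda$.
\end{claim}

\pf
The size is $\mu$ since $\mu^\lambda=\mu$. The chain condition follows from the $\Delta$-system lemma and $2^\lambda=\lambda^+$. For an upper bound, take the union of the functions and intersect the pullbacks of the trees.

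For $(b)$, let $n=n^p$. We build an increasing continuous sequence $\langle f_i:i\leq\lambda\rangle$ with $f_0=f^p$. At stage $i$ we are handed a pair $(t,O)$ with $t\in\Ob(\dom f_i)^{<\omega}$ and $O\in\mathcal{O}$. If there are $f'\supseteq f_i$ and $S$ with $(n+\ell(t),f'*t,S)\in O$, then $f_{i+1}$ is such an $f'$. Otherwise $f_{i+1}=f_i$. Each member of $\Ob(\dom f_\lambda)^{<\omega}$ is available from some stage on, so by bookkeeping we can treat all pairs. Let $f=f_\lambda$, and let $T$ be the pullback of $T^p$.

Suppose that $r\in O$ is a pure extension of $q\cat t$. The entries of $t$ have their domains inside $\dom(f)$, so $f^r=f'*t$ for some $f'\supseteq f$. Hence, at the stage $i$ at which $(t,O)$ was treated, we found a condition $(n+\ell(t),f_{i+1}*t,S')\in O$. This condition and $q\cat t$ have a common pure extension with function $f*t$, as required.

For $(c)$, apply $(b)$ to the set of conditions forcing $\phi$ and the set of conditions forcing $\neg\phi$. Call $t\in T$ \emph{undecided} if no pure extension of $q\cat t$ decides $\phi$. By $(b)$ and amalgamation, if $t$ is undecided then so is $t\cat\nu$ for $E_{d^q}$-almost every $\nu$. So if the empty sequence is undecided, we can shrink $T$ to a tree $T'$ of undecided nodes. But then no extension of $(n,f,T')$ decides $\phi$, which is absurd.

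For $(d)$, apply $(b)$ to the sets of conditions which decide the given names. Let $z$ collect the values decided by conditions of the form $(n+\ell(t),f*t,S)$ with $t\in T$. Each name and each $t$ contribute at most one value. If $r\geq^*q\cat t$ decides one of the names, then so does a condition of this form. The two are compatible, so the value is in $z$.

Finally, $(a)$ and $(c)$ show that no bounded subset of $\lambda$ is added. By $(d)$ the cardinal $\lambda^+$ stays regular, and the chain condition takes care of the larger ones.
\qedref{basic}

Fix a generic $G\subseteq\mathbb{P}$. The next claim is a covering property, in the spirit of Shelah's strong covering \cite[Chapter VII]{Shg}. It will allow us to do our counting in $V$. This matters, since in $V[G]$ there will already be $\mu$ countable subsets of $\lambda$.

\begin{claim}
\label{game} Ground model sequences suffice. \newline
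Let $\eta<\lambda$, and let $D\in V$ be a partial order in which, in $V$, every subset of size at most $\lambda$ is bounded. Let $\Phi\in V[G]$ be a function from $(D^{<\eta})^V$ into $D$. \newline
Then there is $w:\eta\rightarrow D$ in $V$ such that $\Phi(w\restriction\xi)\leq w(\xi)$ for all $\xi<\eta$.
\end{claim}

\pf
Let $p$ force that $\dot\Phi$ is such a function. In $V$, define $w$ together with a $\leq^*$-increasing sequence $\langle p_\xi:\xi\leq\eta\rangle$ above $p$. Given $p_\xi$ and $w\restriction\xi$, use Claim \ref{basic}$(d)$ to find $p_{\xi+1}$ which leaves at most $\lambda$ possibilities for $\dot\Phi(w\restriction\xi)$. Let $w(\xi)$ bound them. At limits take upper bounds. Then $p_\eta$ forces that $w$ is as required, and the claim follows by density.
\qedref{game}

For $a\in H$ and $n<\omega$, let $a^{(n)}=f^p(a)(n)$, where $p\in G$ is any condition with $a\in d^p$ and $n<n^p$. Such conditions exist by density, and they all give the same value. One should think of $a^{(n)}$ as the $n$th copy of $a$ inside $V_\lambda$.

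\begin{theorem}
\label{seq} The generic copies. \newline
In $V[G]$ there is an increasing sequence of inaccessible cardinals $\langle\lambda_n:n<\omega\rangle$, cofinal in $\lambda$, with $\lambda_n=\lambda^{(n)}$ for almost all $n$. Moreover:
\begin{enumerate}
\item[$(a)$] \emph{(Transfer.)} If $R\in V$ is a $k$-ary relation on $V_\lambda$ and $(a_1,\ldots,a_k)\in\jmath(R)\cap H^k$, then $(a_1^{(n)},\ldots,a_k^{(n)})\in R$ for almost all $n$. In particular, a first order property of $a_1,\ldots,a_k$ in $N$ holds of their $n$th copies in $V_\lambda$ for almost all $n$.
\item[$(b)$] If $a\in H$ then $a^{(n)}\in V_{\lambda_{n+1}}$ for almost all $n$.
\item[$(c)$] \emph{(Capturing.)} If $x_n\in V_{\lambda_{n+1}}$ for almost all $n$, then there is $z\in H$ with $|z|\leq\lambda$ such that $x_n\in z^{(n)}$ for almost all $n$.
\item[$(d)$] If $\gamma_n<\lambda_{n+1}$ for all $n$, then every sufficiently large $\beta\in K$ satisfies $\gamma_n<\beta^{(n)}<\lambda_{n+1}$ for almost all $n$.
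\item[$(e)$] $2^\lambda=\mu$. There is an increasing sequence of regular cardinals $\langle\mu_n:n<\omega\rangle$, cofinal in $\lambda$, whose product carries a scale of length $\mu$ modulo the finite sets.
\end{enumerate}
\end{theorem}

\pf
Suppose that $a_1,\ldots,a_k\in d$ and $(a_1,\ldots,a_k)\in\jmath(R)$. Then $E_d$-almost every $\nu$ is defined at each $a_i$ and satisfies $(\nu(a_1),\ldots,\nu(a_k))\in R$. So densely many conditions $p$ have only such entries in their trees, and they force the conclusion of $(a)$ for all $n\geq n^p$.

For every $\gamma<\lambda$, almost every $\nu$ has $\nu(\lambda)>\gamma$. So we can also shrink a tree to get $\nu(a)\in V_{\nu'(\lambda)}$ whenever $\nu,\nu'$ are consecutive entries. Thus $a^{(n)}\in V_{\lambda^{(n+1)}}$ for almost all $n$. By this and $(a)$, the sequence of the $\lambda^{(n)}$ is eventually increasing, tends to $\lambda$, and eventually consists of inaccessible limits of inaccessibles. Changing finitely many terms we obtain the $\lambda_n$, and $(b)$ holds.

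We prove $(c)$ by density. Let $p$ force that $\dot x_m\in V_{\lambda^{(m+1)}}$ for all $m\geq n^p$. Apply Claim \ref{basic}$(b)$ to the sets of conditions deciding the $\dot x_m$. We get $q=(n,f,T)$, with support $d$.

Fix a nonempty $t\in T$, and let $m=n+\ell(t)-1$. If $t\cat\nu\in T$ then $q\cat(t\cat\nu)$ forces $\dot x_m\in V_{\nu(\lambda)}$. This leaves fewer than $\lambda$ possibilities, so some pure extension decides $\dot x_m$. By the choice of $q$, there is such an extension with function $f*(t\cat\nu)$. Let $y_\nu\in V_{\nu(\lambda)}$ be the value it decides. The function $\jmath(\nu\mapsto y_\nu)$ sends $m_d$ to an element $y(t)$ of $V_\lambda$, and $\jmath$ fixes this element. Hence $y_\nu=y(t)$ for $E_d$-almost every $\nu$. Amalgamation gives a tree $S(t)$ with
$$
(n+\ell(t),f*t,S(t))\Vdash\dot x_{n+\ell(t)-1}=y(t).
$$
Let $T'$ consist of those $t\in T$ such that $v\in S(u)$ whenever $t=u\cat v$ and $u$ is nonempty. Each node is subject to finitely many requirements, so $T'$ is a $d$-tree. Put $q'=(n,f,T')$. Then $q'\cat t$ forces $\dot x_{n+\ell(t)-1}=y(t)$ for every nonempty $t\in T'$.

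Enumerate $\Ob(d)$ in order type $\lambda$. For $\nu\in\Ob(d)$ let
$$
\psi(\nu)=\{y(t\cat\nu):t\cat\nu\in T'\text{ and all entries of }t\text{ have index below }\nu(\lambda)\}.
$$
Then $\psi(\nu)\in V_\lambda$ and $|\psi(\nu)|\leq|\nu(\lambda)|+\aleph_0$. So $z=\jmath(\psi)(m_d)$ has size at most $\lambda$. To see that $z\in H$, fix a surjection $e:\lambda\rightarrow d$. By Claim \ref{hull}$(d)$, $e\in H$. For $u\in V_\lambda$ let $\varphi(u)=\psi(\{(e(i),u(i)):i\in\dom(u)\})$ when this is defined, and $\varphi(u)=\emptyset$ otherwise. Since $\jmath(e)(i)=\jmath(e(i))$ for $i<\lambda$, we have $z=\jmath(\varphi)(e)\in H$.

Extend $q'$ purely so that $z$ is in the support. Shrink the tree so that every entry $\nu$ of a node satisfies $\nu(z)=\psi(\nu\restriction d)$, and $\nu(\lambda)$ exceeds the index of $\nu'\restriction d$ for each earlier entry $\nu'$. Both requirements hold almost everywhere. The resulting condition forces $\dot x_m\in z^{(m)}$ for all $m\geq n$, so $(c)$ is proved.

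For $(d)$, capture the $\gamma_n$ by $z$. Then $z\subseteq H$ and $|z|<\theta_*$, so every large $\beta\in K$ is above all the ordinals in $z$. Now use $(a)$ and $(b)$.

For $(e)$, almost all $\mu^{(n)}$ are regular and lie between $\lambda_n$ and $\lambda_{n+1}$. By transfer, the sequences $\langle\xi^{(n)}:n<\omega\rangle$ for $\xi<\mu$ are increasing modulo finite. By capturing and the regularity of $\mu$, they are cofinal in the product. Finite changes give the required scale, so $2^\lambda\geq\mu$. Counting nice names gives $2^\lambda\leq(\mu^{\lambda^+})^V=\mu$.
\qedref{seq}

We add two comments on capturing. First, if $b\in H$ and $z$ captures the $x_n$, then $x_n\in(z\cap b)^{(n)}$ for almost all $n$ such that $x_n\in b^{(n)}$. So a sequence through the copies of $b$ is captured by a subset of $b$.

Second, we can pass from size $\lambda_n$ to size less than $\lambda_n$. Let $z\in H$, $|z|\leq\lambda$ and $\beta\in K$. For almost all $n$ we have $|z^{(n)}|\leq\lambda_n$ and $\beta^{(n-1)}<\lambda_n$. Fix enumerations of the sets $z^{(n)}$ in order type at most $\lambda_n$, and let
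$$
Y_n(z,\beta)=\{x\in z^{(n)}:\text{the index of }x\text{ is below }\beta^{(n-1)}\}.
$$
For the finitely many remaining $n$ let $Y_n(z,\beta)=\emptyset$. Then $|Y_n(z,\beta)|<\lambda_n$ for every $n$, and Theorem \ref{seq}$(d)$ gives:
\begin{enumerate}
\item[$(*)$] If $x_n\in z^{(n)}$ for almost all $n$, then every sufficiently large $\beta\in K$ satisfies $x_n\in Y_n(z,\beta)$ for almost all $n$.
\end{enumerate}

The forcing construction is complete. From here on we work in $V[G]$, and $U$ denotes a uniform ultrafilter over $\lambda$. Recall that $U$ is \emph{$\eta$-regular} if there is a sequence of $\eta$ members of $U$ such that each point belongs to only finitely many terms. The following is essentially \cite[Lemma 2]{Wu}. It is stated there for $\aleph_\omega$, so we include a proof.

\begin{claim}
\label{regular} Regular ultrafilters have maximal character. \newline
If $U$ is $\eta$-regular for every $\eta<\lambda$ then $\Ch(U)=\mu$.
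\end{claim}

\pf
For each $n$ take a witness to $\lambda_n$-regularity, and remove the ordinals below $\lambda_n$ from its terms. Together these witness $\lambda$-regularity. So there are sets $R_u\in U$, for $u\in\lambda^{<\omega}$, such that each point lies in $R_u$ for only finitely many $u$.

Let $\langle t_\xi:\xi<\mu\rangle$ be a scale in $\prod_n\mu_n$, and assume that $\mathcal{B}$ is a base of size less than $\mu$. For $x<\lambda$ let $k_\xi(x)$ be the least $k$ with $x\notin R_{t_\xi\restriction k}$. The parity of $k_\xi$ is constant on a member of $U$. As $\mu$ is regular, there are $B\in\mathcal{B}$, $\varepsilon<2$, $m<\omega$ and an unbounded $I\subseteq\mu$ such that
$$
|\{x\in B:k_\xi(x)\not\equiv\varepsilon\ ({\rm mod}\ 2)\}|<\mu_m\quad\text{for all }\xi\in I.
$$
Fix $k>m$ with $k+1\not\equiv\varepsilon$. For each $u\in\prod_{i<k}\mu_i$ choose $X_u\subseteq B\cap\bigcap_{i\leq k}R_{u\restriction i}$ of size $\mu_m$. If $\xi\in I$ and $u=t_\xi\restriction k$, then some $x\in X_u$ has $k_\xi(x)\equiv\varepsilon$. Since $k_\xi(x)\geq k+1$, parity gives $k_\xi(x)>k+1$. Thus $x\in R_{u\cat t_\xi(k)}$.

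There are $\mu_{k-1}$ pairs $(u,x)$ with $x\in X_u$, and each allows finitely many values of $t_\xi(k)$. So $\{t_\xi(k):\xi\in I\}$ is bounded in $\mu_k$. This holds for infinitely many $k$, which is impossible since $\{t_\xi:\xi\in I\}$ is cofinal.
\qedref{regular}

We now set up the process which was described in the introduction.

\begin{definition}
\label{deflayer} Layered partitions.
\begin{enumerate}
\item[$(\aleph)$] A \emph{layered partition} is a sequence $P=\langle P_n:n<\omega\rangle$ of pairwise disjoint families such that $|P_n|<\lambda_{n+1}$ and $\bigcup_nP_n$ is a partition of $\lambda$ into nonempty sets, called \emph{cells}. The cells in $P_n$, and their points, have \emph{level} $n$.
\item[$(\beth)$] $U$ \emph{escapes} $P$ if $\bigcup P_n\notin U$ for every $n$.
\item[$(\gimel)$] A \emph{selection} from $P$ is a sequence $Q=\langle Q_n:n<\omega\rangle$ with $Q_n\subseteq P_n$. It is \emph{large} if the union of all its cells belongs to $U$.
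\item[$(\daleth)$] Let $Q$ be a selection with $Q_0=\emptyset$. A \emph{lowering} of $P$ along $Q$ is obtained as follows. For each $n>0$, remove the cells of $Q_n$, divide them into fewer than $\lambda_n$ classes, and make the union of each class a cell of level $n-1$.
\end{enumerate}
\end{definition}

A lowering is again a layered partition. If $U$ escapes $P$, then a large selection remains large when finitely many of its terms are replaced by $\emptyset$. We shall use this freely.

Suppose that $\Ch(U)<\mu$. By Claim \ref{regular} we can fix $\eta<\lambda$ such that $U$ is not $\eta$-regular. Fix also $n_*$ with $\eta<\lambda_{n_*}$. A \emph{descent} for $U$ is a sequence $\langle P^\xi:\xi\leq\zeta\rangle$, where $\zeta\leq\eta$, which obeys these rules:
\begin{enumerate}
\item The cells of $P^0$ are the singletons. The level of $x$ is the least $n\geq n_*$ with $x<\lambda_n$.
\item If $U$ escapes $P^\xi$, then $P^{\xi+1}$ is a lowering of $P^\xi$ along a large selection $Q$ with $Q_n=\emptyset$ for all $n\leq n_*$. Otherwise $P^{\xi+1}=P^\xi$.
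\item At a limit stage, each point receives its eventual cell and its eventual level.
\end{enumerate}

\begin{claim}
\label{halt} Descents halt. \newline
Rule $(3)$ always defines a layered partition, each of whose cells occurs at an earlier stage. If $\langle P^\xi:\xi\leq\eta\rangle$ is a descent for $U$, then $U$ does not escape $P^\eta$.
\end{claim}

\pf
The level of a point never increases. It drops exactly when the cell of the point is selected, and otherwise the cell does not change. So each point is selected only finitely many times, and its cell and level are eventually constant below any limit $\zeta\leq\eta$. If $C$ is the eventual cell of $x$ then it is the eventual cell of all its points, so we get a partition. The levels below $n_*$ are empty. For $n\geq n_*$ we have $P^\zeta_n\subseteq\bigcup_{\xi<\zeta}P^\xi_n$, and this set has size less than $\lambda_{n+1}$ by regularity.

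If $U$ escapes $P^\eta$ then it escapes every $P^\xi$. The unions of the cells selected at the stages $\xi<\eta$ then witness that $U$ is $\eta$-regular, a contradiction.
\qedref{halt}

The Cohen sets of Claim \ref{prep} enter through the next claim.

\begin{claim}
\label{small} A small character yields thin selections. \newline
Suppose that $\sigma\in(\lambda,\mu)$, $\Ch(U)<F(\sigma)$, and $U$ escapes $P$. \newline
Then there is a large selection $Q$ from $P$ with $|Q_n|<\sigma^{(n)}$ for almost all $n$. If $\sigma$ is regular, then there is $\rho\in[\lambda,\sigma)$ such that $|Q_n|\leq\rho^{(n)}$ for almost all $n$.
\end{claim}

\pf
Enumerate each $P_n$ in order type $|P_n|$, and choose $\beta\in K$ with $|P_n|<\beta^{(n)}$ for almost all $n$. For $B\in U$ let $I_n(B)$ be the set of indices of the cells in $P_n$ which meet $B$. If some $B\in U$ satisfies $|I_n(B)|<\sigma^{(n)}$ for almost all $n$, then these cells form the desired selection. Assume that there is no such $B$, and let $\mathcal{B}$ be a base of size $\Ch(U)$.

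Let $b\in H$ be the set $\{A\subseteq\beta:|A|\geq\sigma\}$, as computed in $N$. For every $B\in\mathcal{B}$ we have $I_n(B)\in b^{(n)}$ infinitely often. Capturing gives $z_B\in H$ with $z_B\subseteq b\cap H$ and $|z_B|\leq\lambda$, such that $I_n(B)\in z_B^{(n)}$ infinitely often. Since $\mathbb{P}$ is $\lambda^{++}$-cc and $\Ch(U)\geq\lambda^+$, there is $\mathcal{A}\in V$ with
$$
\bigcup_{B\in\mathcal{B}}z_B\subseteq\mathcal{A}\subseteq b\cap H,\qquad|\mathcal{A}|\leq\Ch(U)<F(\sigma).
$$
By Claim \ref{hull}$(d)$, $\mathcal{A}\in H$. Claim \ref{prep}$(c)$ provides $c\in N$ such that $|A\cap c|\geq\lambda$ and $|A\setminus c|\geq\lambda$ for all $A\in\mathcal{A}$. By elementarity we may take $c\in H$.

Let $X$ be the union, over all $n$, of the cells of $P_n$ whose index is in $c^{(n)}$. Fix $B\in\mathcal{B}$. By transfer, for almost all $n$ we have $z_B^{(n)}\subseteq\mathcal{A}^{(n)}$, and $c^{(n)}$ divides every member of $\mathcal{A}^{(n)}$ into two parts of size at least $\lambda_n$. This applies to $I_n(B)$ infinitely often, so $|B\cap X|=|B\setminus X|=\lambda$. As $B$ was arbitrary, neither $X$ nor its complement is in $U$, a contradiction.

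Finally, suppose that $\sigma$ is regular. Capture the cardinals $|Q_n|$ by a subset of $\sigma$ of size at most $\lambda$. There is $\rho\in[\lambda,\sigma)$ such that all its members have cardinality at most $\rho$. Now apply transfer.
\qedref{small}

Our first use of a descent involves no gluing.

\begin{claim}
\label{lower} The bottom of the spectrum. \newline
$\Ch(U)\geq\theta_*$ for every uniform ultrafilter $U$ over $\lambda$.
\end{claim}

\pf
Assume that $\Ch(U)<\theta_*$. Let $P$ be any layered partition into singletons. By uniformity, $U$ escapes $P$. We shall find a large selection $Q'$ with $|Q'_n|<\lambda_n$ for all $n$.

Since $\theta_*\leq F(\lambda^+)$, Claim \ref{small} with $\sigma=\lambda^+$ gives a large selection $Q$ with $|Q_n|\leq\lambda_n$ for all $n$. Enumerate $Q_n$ in order type at most $\lambda_n$. If some $B\in U$ meets fewer than $\lambda_n$ cells of $Q_n$ for almost all $n$, then these cells provide $Q'$.

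Otherwise, let $\mathcal{B}$ be a base of size less than $\theta_*$. For each $B\in\mathcal{B}$ we can choose ordinals $\gamma^B_n<\lambda_n$ so that, for infinitely many $n$, the set $B$ meets at least $\lambda_{n-1}$ of the first $\gamma^B_n$ cells of $Q_n$. The order type of $K$ is the regular cardinal $\theta_*$. So by Theorem \ref{seq}$(d)$, one sequence of ordinals $\gamma_n<\lambda_n$ eventually dominates all these sequences. Let $Q'_n$ consist of the cells of $Q_n$ with index below $\gamma_n$. The union of the cells of $Q'$ meets each member of $\mathcal{B}$ in $\lambda$ points. Hence its complement is not in $U$, and $Q'$ is large.

Having discarded the levels $n\leq n_*$ from $Q'$, we can lower $P$ along $Q'$ with every cell in a class of its own. So there is a descent $\langle P^\xi:\xi\leq\eta\rangle$ in which all cells are singletons. Then $U$ escapes $P^\eta$, contrary to Claim \ref{halt}.
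\qedref{lower}

The second use is the heart of the paper. It is responsible for the gaps.

\begin{theorem}
\label{upper} The character drops. \newline
Suppose that $\sigma\in(\lambda,\mu)$ is regular and $\Ch(U)<F(\sigma)$. \newline
Then $\Ch_0(U)\leq F(\rho_*)$ for some cardinal $\rho_*\in[\lambda,\sigma)$.
\end{theorem}

\pf
As $\Ch(U)<\mu$, we have $\eta$ and $n_*$ as above. For every layered partition $P$ which $U$ escapes, use Claim \ref{small} to fix a cardinal $\rho(P)\in[\lambda,\sigma)$, a large selection $Q^P$, and injections $e^P_n:Q^P_n\rightarrow\rho(P)^{(n)}$. At the finitely many exceptional levels we take $Q^P_n=\emptyset$.

For a cardinal $\delta\in(\lambda,\sigma]$ define, in $V$,
$$
Z_\delta=\bigcup\{\mathcal{P}(\rho):\rho\text{ is a cardinal},\ \lambda\leq\rho<\delta\},\qquad D_\delta=[Z_\delta]^{\leq\lambda}.
$$
Each of these power sets belongs to $H$ and has size at most $\mu$. So $Z_\delta\subseteq H$ and $D_\delta\subseteq H$, by Claim \ref{hull}.

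\medskip\noindent\emph{Step 1: Programs.}
A \emph{$\delta$-program} is a sequence $s=\langle(z_\xi,\beta_\xi,k_\xi):\xi<\zeta\rangle$ \emph{which belongs to $V$}, where $\zeta\leq\eta$, $z_\xi\in D_\delta$, $\beta_\xi\in K$ and $n_*<k_\xi<\omega$.

A program determines a descent $\langle P^\xi:\xi\leq\zeta\rangle$ in the following way. Suppose that $U$ escapes $P=P^\xi$. Select the cells of $Q^P_n$ for all $n\geq k_\xi$. Put two cells $C,C'\in Q^P_n$ in the same class iff
$$
e^P_n(C)\in y\Longleftrightarrow e^P_n(C')\in y\qquad\text{for every }y\in Y_n(z_\xi,\beta_\xi).
$$
Since $|Y_n(z_\xi,\beta_\xi)|<\lambda_n$ and $\lambda_n$ is inaccessible, there are fewer than $\lambda_n$ classes. Let $P^{\xi+1}$ be the resulting lowering. We denote the last partition of this descent by $P[s]$. It does not depend on $\delta$.

\medskip\noindent\emph{Step 2: Counting.}
We find cardinals $\delta\in(\lambda,\sigma]$ and $\rho_*\in[\lambda,\sigma)$ such that:
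\begin{enumerate}
\item[(i)] There are at most $F(\rho_*)$ many $\delta$-programs.
\item[(ii)] $\rho(P[s])<\delta$ whenever $s$ is a $\delta$-program and $U$ escapes $P[s]$.
\end{enumerate}
Observe that if $\theta\in\Theta$ and $|Z_\delta|\leq\theta$, then the number of $\delta$-programs is at most $(\theta^\lambda)^V=\theta$. Here we use $|K|=\theta_*\leq\theta$.

Suppose that $\sigma$ falls under case (I). Let $F(\rho_*)$ be the largest value of $F$ on $[\lambda,\sigma)$, and let $\delta=\sigma$. Then $\sigma\leq F(\rho_*)$, so $|Z_\sigma|\leq F(\rho_*)$ by Claim \ref{prep}. This gives (i), and (ii) is trivial.

In case (II), $\sigma$ is a regular limit cardinal. For every cardinal $\delta'\in(\lambda,\sigma)$, the number of $\delta'$-programs is at most $F(\delta')<\sigma$. So we can choose an increasing sequence of cardinals $\langle\delta_i:i<\lambda^+\rangle$ in $(\lambda,\sigma)$ such that $\rho(P[s])<\delta_{i+1}$ for every $\delta_i$-program $s$ for which it is defined. Let $\delta=\rho_*=\sup_i\delta_i<\sigma$. Then (i) holds. A program mentions at most $\lambda$ members of $Z_\delta$, so every $\delta$-program is a $\delta_i$-program for some $i$. This gives (ii).

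From now on, a program is a $\delta$-program for this $\delta$.

\medskip\noindent\emph{Step 3: Every set is respected by a program of length $\eta$.}
Fix $A\subseteq\lambda$. Call a program $s$ \emph{faithful} if $A$ is a union of cells of $P[s]$. The empty program is faithful. By Claim \ref{halt}, a program of limit length is faithful if all its proper initial segments are. For the successor step we show:
\begin{enumerate}
\item[$(**)$] Let $s$ be a faithful program of length less than $\eta$. There is $z^*\in D_\delta$ such that for every $z\in D_\delta$ with $z\supseteq z^*$ there is $\beta^*\in K$ with the following property. For every $\beta\in K\setminus\beta^*$ there is $k>n_*$ such that $s\cat(z,\beta,k)$ is faithful.
\end{enumerate}
This is trivial if $U$ does not escape $P=P[s]$. If it does, let
$$
A_n=\{e^P_n(C):C\in Q^P_n,\ C\subseteq A\}\subseteq\rho(P)^{(n)}.
$$
Capture the sets $A_n$ by some $z^*\subseteq\mathcal{P}(\rho(P))^V$. By (ii), $z^*\in D_\delta$. If $z\supseteq z^*$ is in $D_\delta$ then $A_n\in z^{(n)}$ for almost all $n$, by transfer. By $(*)$, for every sufficiently large $\beta\in K$ there is $k>n_*$ such that $A_n\in Y_n(z,\beta)$ for all $n\geq k$. In the lowering given by $(z,\beta,k)$, two cells of the same class are then both included in $A$ or both disjoint from $A$. This proves $(**)$.

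Let $D=D_\delta\times K$, ordered coordinatewise. In $V$, every subset of $D$ of size at most $\lambda$ is bounded. To a sequence $w\in V$ of members of $D$, of length $2\cdot\zeta\leq\eta$, we attach a program $s(w)$ of length $\zeta$ by recursion. Let $z_\xi$ be the first coordinate of $w(2\cdot\xi)$, and let $\beta_\xi$ be the second coordinate of $w(2\cdot\xi+1)$. Let $k_\xi$ be the least $k>n_*$ which makes the program faithful after step $\xi$, or $n_*+1$ if there is none. Although the numbers $k_\xi$ are defined in $V[G]$, any sequence of at most $\eta$ natural numbers lies in $V_\lambda\subseteq V$. So $s(w)\in V$, and it is indeed a program.

Define $\Phi$ as follows. Suppose that $w$ has even length less than $\eta$ and $s(w)$ is faithful. Let $\Phi(w)=(z^*,\min K)$, where $z^*$ is given by $(**)$ for $s(w)$. For $(z,\gamma)\in D$ with $z\supseteq z^*$, let $\Phi(w\cat(z,\gamma))=(\emptyset,\beta^*)$, where $\beta^*$ is given by $(**)$ for $s(w)$ and $z$. Elsewhere $\Phi$ is arbitrary.

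Let $w\in V$ be provided by Claim \ref{game}. Since $2\cdot\eta=\eta$, the program $s(w)$ has length $\eta$. By induction and $(**)$, all its initial segments are faithful, including $s(w)$ itself.

\medskip\noindent\emph{Step 4: The base.}
For every program $s$ of length $\eta$, Claim \ref{halt} gives $n(s)$ with $\bigcup P[s]_{n(s)}\in U$. Let $\mathcal{B}$ consist of all members of $U$ which are unions of subfamilies of $P[s]_{n(s)}$ for some such $s$. Each program contributes fewer than $\lambda$ sets, so $|\mathcal{B}|\leq F(\rho_*)$ by (i).

Given $A\in U$, take a program $s$ of length $\eta$ which is faithful for $A$. Then $A\cap\bigcup P[s]_{n(s)}\in\mathcal{B}$. Hence $\mathcal{B}$ is a strict base.
\qedref{upper}

It remains to produce the required characters.

\begin{claim}
\label{insert} Realizing the values of $F$. \newline
$F(\sigma)\in\Spec(\lambda)$ for every cardinal $\sigma\in[\lambda,\mu)$.
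\end{claim}

\pf
We first find, in $V$, a uniform ultrafilter $W$ over $\sigma$, a $\lambda$-complete filter $\mathcal{F}\subseteq W$ and a family $\mathcal{R}\subseteq W$ of size less than $\lambda$, such that every member of $W$ includes $X\cap R$ for some $X\in\mathcal{F}$ and $R\in\mathcal{R}$.

If $\cf(\sigma)\geq\lambda$, then the sets whose complement has size less than $\sigma$ form a $\lambda$-complete filter. Since $\lambda$ is strongly compact, it extends to a $\lambda$-complete ultrafilter $W$. Let $\mathcal{F}=W$ and $\mathcal{R}=\{\sigma\}$.

If $\cf(\sigma)<\lambda$, divide $\sigma$ into sets $S_i$ for $i<\cf(\sigma)$, whose sizes are regular cardinals above $\lambda$ which increase to $\sigma$. Choose uniform $\lambda$-complete ultrafilters $W_i$ over $S_i$, and a uniform ultrafilter $W'$ over $\cf(\sigma)$. Let $X\in W$ iff $\{i:X\cap S_i\in W_i\}\in W'$, and let $X\in\mathcal{F}$ iff $X\cap S_i\in W_i$ for all $i$. Let $\mathcal{R}=\{\bigcup_{i\in y}S_i:y\in W'\}$.

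These objects have size at most $2^\sigma\leq F(\sigma)\leq\mu$. So they lie in $N$, and the stated properties are absolute between $N$ and $V$. By elementarity we may take $W,\mathcal{F},\mathcal{R}\in H$. By Theorem \ref{seq} there is $n_0$ such that, for $n\geq n_0$, the objects $W^{(n)},\mathcal{F}^{(n)},\mathcal{R}^{(n)}$ have the same properties with respect to $\sigma^{(n)}$ and $\lambda_n$, while $\lambda_n\leq\sigma^{(n)}<\lambda_{n+1}$ and $|\mathcal{R}^{(n)}|=|\mathcal{R}|$.

In $V[G]$, identify $\lambda$ with $S=\bigcup_{n\geq n_0}\{n\}\times\sigma^{(n)}$. For $A\subseteq S$ write $A_n=\{\gamma:(n,\gamma)\in A\}$. Fix a nonprincipal ultrafilter $E$ over $\omega\setminus n_0$, and let
$$
U=\{A\subseteq S:\{n:A_n\in W^{(n)}\}\in E\}.
$$
Every $A\in U$ satisfies $|A_n|=\sigma^{(n)}$ infinitely often. In particular, $U$ is uniform.

For the upper bound, consider the sets
$$
\bigcup_{n\in I}\{n\}\times\{\gamma\in R_n:\gamma\in X\text{ for all }X\in Y_n(z,\beta)\},
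$$
where $I\in E$, $R_n\in\mathcal{R}^{(n)}$, $z\in([\mathcal{F}]^{\leq\lambda})^V$ and $\beta\in K$. They belong to $U$, since for almost all $n$ the family $Y_n(z,\beta)$ consists of fewer than $\lambda_n$ members of $\mathcal{F}^{(n)}$. There are fewer than $\lambda$ choices for $I$ and $\langle R_n:n\in I\rangle$, and at most $F(\sigma)$ choices for $(z,\beta)$.

Given $A\in U$, choose $X_n\in\mathcal{F}^{(n)}$ and $R_n\in\mathcal{R}^{(n)}$ so that $X_n\cap R_n\subseteq A_n$ whenever $A_n\in W^{(n)}$. By capturing and $(*)$, there are $z$ and $\beta$ as above with $X_n\in Y_n(z,\beta)$ for almost all $n$. So one of the displayed sets is included in $A$. Thus $\Ch_0(U)\leq F(\sigma)$.

If $\sigma=\lambda$ then $\Ch(U)\geq F(\sigma)$ by Claim \ref{lower}. If $\sigma>\lambda$, let $P_n$ consist of the singletons from $\{n\}\times\sigma^{(n)}$ for $n\geq n_0$, with the other levels empty. Then $U$ escapes $P$, and every large selection has $|Q_n|=\sigma^{(n)}$ infinitely often. So $\Ch(U)\geq F(\sigma)$ by Claim \ref{small}.
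\qedref{insert}

One more fact is needed for singular values. For strict bases it is known (see Brendle and Shelah \cite{BS}), and the usual argument works for our bases as well.

\begin{claim}
\label{cof} The cofinality of a character. \newline
$\cf(\Ch(U))>\omega$ for every uniform ultrafilter $U$ over $\lambda$.
\end{claim}

\pf
Otherwise, some base is an increasing union of families $\mathcal{B}_n$, each of size less than $\Ch(U)$. Let $\mathcal{F}_n$ be the filter generated by $\mathcal{B}_n$ and the sets whose complement has size less than $\lambda$. Then $\mathcal{F}_n\neq U$ and $\bigcup_n\mathcal{F}_n=U$. Passing to a subsequence, we may assume that these filters strictly increase.

Choose $A_n\in\mathcal{F}_{n+1}\setminus\mathcal{F}_n$. By shrinking, we may assume that the $A_n$ decrease and that $A_n\cap\lambda_n=\emptyset$. So $A_0$ is the disjoint union of the sets $A_n\setminus A_{n+1}$. Let $X\in U$ be the union of those of one parity, and choose $n$ of the other parity with $X\in\mathcal{F}_n$. Then $X\cap A_n\subseteq A_{n+1}$, so $A_{n+1}\in\mathcal{F}_{n+1}$, a contradiction.
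\qedref{cof}

All the pieces are now in place.

\begin{theorem}
\label{mt} The main theorem. \newline
Assume that $\lambda$ is a Laver-indestructible supercompact cardinal, that GCH holds at and above $\lambda$, and that $\Theta$ is admissible. \newline
Then there is a cardinal-preserving forcing extension, in which regular cardinals above $\lambda$ remain regular, such that:
\begin{enumerate}
\item[$(a)$] $\lambda$ is a strong limit of cofinality $\omega$, $\mathfrak{u}_\lambda=\min\Theta$ and $2^\lambda=\max\Theta$.
\item[$(b)$] $\Theta\subseteq\Spec(\lambda)$.
\item[$(c)$] Any member of $\Spec(\lambda)\setminus\Theta$ is a singular accumulation point of $\Theta$ of uncountable cofinality.
\end{enumerate}
In particular, $\Spec(\lambda)\cap{\rm Reg}=\Theta\cap{\rm Reg}$, and if $\Theta$ is countable then $\Spec(\lambda)=\Theta$. The same conclusions hold with $\Ch_0$ in place of $\Ch$.
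\end{theorem}

\pf
The model is $V[G]$. The preservation statements follow from Claims \ref{prep} and \ref{basic}. By Theorem \ref{seq}, $\lambda$ is a strong limit of cofinality $\omega$ and $2^\lambda=\mu$.

Every member of $\Theta\cap\mu$ is a value of $F$, so it is a character by Claim \ref{insert}. For $\mu$ itself, take an ultrafilter over $[\lambda]^{<\omega}$ which contains $\{x:\alpha\in x\}$ for every $\alpha<\lambda$. It is uniform and $\lambda$-regular, so its character is $\mu$ by Claim \ref{regular}. This proves $(b)$, and together with Claim \ref{lower} it completes $(a)$.

For $(c)$, let $U$ be uniform and let $\chi=\Ch(U)$, so $\theta_*\leq\chi\leq\mu$. If $\chi=\mu$ then $\Ch_0(U)=\chi\in\Theta$. Suppose that $\chi<\mu$. Since $F(\chi)>\chi$, there is a least cardinal $\sigma\in[\lambda,\mu)$ with $F(\sigma)>\chi$. Since $F(\lambda)=\theta_*\leq\chi$, we have $\sigma>\lambda$.

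If $\sigma$ is regular, then Theorem \ref{upper} and the minimality of $\sigma$ give $\rho_*<\sigma$ such that
$$
\chi\leq\Ch_0(U)\leq F(\rho_*)\leq\chi.
$$
So $\chi=\Ch_0(U)=F(\rho_*)\in\Theta$.

If $\sigma$ is singular, then its minimality rules out case (I). So $\sigma$ is an accumulation point of $\Theta$, and $\chi<F(\sigma)=\sigma^+$. On the other hand, $\chi\geq F(\rho)>\rho$ for all $\rho\in[\lambda,\sigma)$. Hence $\chi=\sigma$, and its cofinality is uncountable by Claim \ref{cof}. This proves $(c)$.

We have seen that $\Ch_0(U)=\Ch(U)$ except possibly in the last case, in which $\sigma\notin\Theta$ by Definition \ref{defadm}$(\beth)$. In that case $\Ch_0(U)\leq\sigma^+$. Indeed, this is trivial if $\sigma^+=\mu$, and otherwise it follows from Theorem \ref{upper} applied to $\sigma^+$. Since $\sigma^+\in\Theta$, the statements about $\Ch_0$ follow.
\qedref{mt}

\begin{corollary}
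\label{cor} Some spectra. \newline
Relative to a supercompact cardinal, each of the following is consistent for a strong limit $\lambda$ of countable cofinality:
\begin{enumerate}
\item[$(a)$] $\Spec(\lambda)=\{\lambda^+,\lambda^{+3}\}$, so the spectrum is not convex.
\item[$(b)$] $\Spec(\lambda)=\{\lambda^{++},\lambda^{+3}\}$, so $\lambda^+<\mathfrak{u}_\lambda<2^\lambda$.
\item[$(c)$] $\Spec(\lambda)=\{\lambda^{+n}:n\in X\}\cup\{\lambda^{+\omega+1}\}$, for any given $X\subseteq\omega\setminus\{0\}$.
\item[$(d)$] $\Spec(\lambda)=\{\lambda^+,\theta,\theta^+\}$, for any given singular $\theta$ with $\cf(\theta)>\lambda^+$.
\end{enumerate}
\end{corollary}

\pf
Each of these sets is countable and admissible.
\qedref{cor}

To compare with \cite{GMS}, let $S$ be any set of regular cardinals above $\lambda$ which contains none of its accumulation points. For instance, $S$ may be any set of successor cardinals. Add to $S$ the successors of its singular accumulation points, and one large successor cardinal on top. No new accumulation point is created, so the resulting set is admissible. Thus $S\subseteq\Spec(\lambda)$ can be forced with no measurable above $\lambda$ and no collapse, and the only other regular characters are the cardinals just added.

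Theorem \ref{mt} leaves one kind of cardinal undecided:

\begin{question}
\label{qsing} Let $\delta$ be a singular accumulation point of $\Theta$ whose cofinality in $V[G]$ is uncountable. When is $\delta\in\Spec(\lambda)$ in this model?
\end{question}

Our descent moves cells from a level to its immediate predecessor. It also needs room for a copy of $\Theta$ between consecutive Prikry points. This suggests a second problem:

\begin{question}
\label{qcof} Can $\Spec(\lambda)$ fail to be convex when $\lambda$ is a strong limit singular cardinal of uncountable cofinality? Can this happen when $\lambda=\aleph_\omega$ is a strong limit?
\end{question}

\end{document}
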